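\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Obs}{\mathfrak{Obs}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rez}{\mathrm{rez}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}
\newtheorem{cormain}[thmmain]{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{lma}{Lemma}
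\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Quantum cohomology of twistor spaces in all dimensions]{Quantum cohomology of twistor spaces in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the quantum cohomology ring of the twistor space of every closed oriented hyperbolic $2n$-manifold, $n\geq 2$, and more generally of every such manifold with sufficiently pinched negative curvature. The ring was previously known for hyperbolic 6-manifolds with vanishing Stiefel--Whitney classes. We give the three-point Gromov--Witten classes explicitly in integral homology. In the monotone range $n\geq 3$ we also find the eigenvalues of quantum multiplication by the first Chern class, and we express all primary genus zero invariants as equivariant integrals over spaces of curves in an orthogonal Grassmannian.
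\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be an oriented Riemannian $2n$-manifold with $n\geq2$. Its twistor space $\tau:Z\to M$ parametrises the positively oriented orthogonal complex structures on its tangent spaces. It carries the closed 2-form $\omega_{\rez}$ of Reznikov \cite{Rez} and the almost complex structure $J_-$ of Eells and Salamon \cite{ES}. When $M$ is closed and hyperbolic, $\omega_{\rez}$ is symplectic and compatible with $J_-$. Fine and Panov \cite{FP,FP2} showed that the resulting non-K\"ahler manifolds have $c_1=0$ for $n=2$ and are monotone for $n\geq3$, and that every $J_-$-holomorphic sphere lies in a fibre of $\tau$. Thus all the spheres are known. The difficulty in counting them is that no nonconstant one is regular.

Evans \cite{Ev} found the obstruction bundle over the space of degree one spheres. He computed the small quantum cohomology for $n=3$, assuming that the Stiefel--Whitney classes of $M$ vanish, and suggested that this assumption is unnecessary. Hugtenburg \cite{Hug} corrected a sign in the presentation and used it to prove Gamma Conjecture~1 for the same manifolds. We know of no computation of the ring in any other dimension.

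Here we treat all dimensions, with no condition on characteristic classes and without constant curvature. Call $M$ \emph{admissible} if it is closed, connected and oriented, its sectional curvature is nonpositive, and $\omega_{\rez}$ tames $J_-$. Taming is an open condition on the curvature operator. So hyperbolic manifolds are admissible, and so are manifolds with curvature pinched closely enough to $-1$. By \cite[Corollary 4]{Ont} the latter can have nonzero rational Pontryagin classes.

Write $e$ and $p_r$ for the Euler and Pontryagin classes of $M$. Let $\mH$ be $\tau^*TM$ with its tautological complex structure, and put
\[c_i=c_i(\mH),\qquad P_r(c)=\sum_{j\in\ZZ}(-1)^jc_{r-j}c_{r+j}=c_r^2-2c_{r-1}c_{r+1}+\cdots.\]

\begin{thmmain}\label{ring}
Let $Z$ be the twistor space of an admissible $2n$-manifold $M$. If $n\geq3$ and $\Lambda=\QQ[q]$, then
\[QH^*(Z;\Lambda)\cong\frac{H^*(M;\Lambda)[c_1,\ldots,c_n]}{\big(c_n=e,\quad P_r(c)=p_r+4q\,\delta_{r,n-2}\ \text{ for }1\leq r\leq n-1\big)},\]
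and $Z$ is uniruled. If $n=2$ and $\Lambda=\QQ[[q]]$, then
\[QH^*(Z;\Lambda)\cong H^*(M;\Lambda)[c_1]\Big/\Big(c_1^2=p_1+2e\,\frac{1+q}{1-q}\Big).\]
\end{thmmain}

For a hyperbolic manifold the rational classes $p_r$ vanish \cite{Chern}. If also $n=3$, then eliminating $c_2$ and putting $\alpha=c_1(Z)=-c_1$ gives
\[\alpha^4=-8\alpha e+8q\alpha^2-16q^2.\]
This is Evans's relation, with the sign given in \cite[Section 6]{Hug}.

\begin{cormain}\label{eig}
Let $n\geq3$, give $q$ a nonzero complex value, and put $\beta=\dim H^*(M;\CC)$. Let $I$ range over the $2^{n-2}$ sets containing one member of each pair $\pm\zeta$ of solutions of $\zeta^{2n-4}=(-1)^{n-1}4q$. Quantum multiplication by $c_1(Z)$ has characteristic polynomial
\[\prod_I(\lambda-\lambda_I)^{2\beta},\qquad\lambda_I=(n-2)\sum_{\zeta\in I}\zeta.\]
If $M$ is hyperbolic, the quantum cohomology is the product over $I$ of copies of $H^*(M;\CC)[h]/(h^2=e)$. On the $I$-th copy, $c_1(Z)$ has eigenvalue $\lambda_I$, with one Jordan block of size four and $\beta-2$ of size two.
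\end{cormain}

A presentation does not by itself say how to multiply two given cohomology classes, and it ignores torsion. Our next result deals with both points. For $1\leq d\leq n/2$, let $Y_d\to M$ be the bundle of pairs $(W,\kappa)$, where $W\subset T_pM$ is a $4d$-plane and $\kappa$ is an orthogonal complex structure on $W^\perp$. The pair determines an orientation of $W$. Let $\pi:Z_d\to Y_d$ be the twistor bundle of $W$, and define
\[\rho:Z_d\to Z,\qquad\rho(W,\kappa,\phi)=\phi\oplus\kappa.\]
Put $X_d=Z_d\times_{Y_d}Z_d\times_{Y_d}Z_d$, and let $\rho^3:X_d\to Z^3$ apply $\rho$ to each factor. Write $\GW_{d,k}\in H_*(Z^k;\ZZ)$ for the $k$-point genus zero Gromov--Witten class of degree $d\geq1$.

\begin{thmmain}\label{three}
Let $M$ be admissible. If $n\geq3$, then in $H_*(Z^3;\ZZ)$
\[\GW_{d,3}=\begin{cases}\rho^3_*\big(e(W)\cap[X_d]\big)&\text{if }2d\leq n,\\ 0&\text{if }2d>n.\end{cases}\]
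Hence, with any coefficients,
\begin{equation}\label{product}
a\star b=a\cup b+\sum_{1\leq d\leq n/2}q^d\,\rho_!\pi^*\big(e(W)\cup\pi_!\rho^*a\cup\pi_!\rho^*b\big).
\end{equation}
If $n=2$, then $\GW_{d,3}=\chi(M)[F\times F\times F]$ for every $d\geq1$, where $F$ is a twistor fibre. Hence
\begin{equation}\label{product2}
a\star b=a\cup b+\frac{q}{1-q}\,\tau^*\big(e\cup\tau_!a\cup\tau_!b\big).
\end{equation}
\end{thmmain}

The same method gives the big quantum cohomology. Let $S$ be the tautological bundle over $F=SO(2n)/U(n)$, and let $\overline M_{0,k}(F,d)$ be the space of stable maps $\psi:C\to F$ of genus zero and degree $d$.

\begin{thmmain}\label{big}
Let $M$ be admissible, $n\geq3$, $k\geq3$ and $d\geq1$. For $\gamma_1,\ldots,\gamma_k\in\QQ[c_1,\ldots,c_n]$, the $SO(2n)$-equivariant integral
\[(-1)^n\int_{\overline M_{0,k}(F,d)}c_{n+2d}\big(H^0(C,\psi^*S^*)\big)\prod_{i=1}^k\ev_i^*\gamma_i(S)\]
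has the form $e\cdot I_d(\gamma)$ for a unique $I_d(\gamma)\in H^*(BSO(2n);\QQ)$. For all $y_1,\ldots,y_k\in H^*(M;\QQ)$,
\[\big\langle\gamma_1\tau^*y_1\times\cdots\times\gamma_k\tau^*y_k,\ \GW_{d,k}\big\rangle=\int_My_1\cdots y_k\,I_d(\gamma)(TM).\]
\end{thmmain}

The classes $\gamma\,\tau^*y$ span $H^*(Z;\QQ)$, and invariants with fewer than three points follow from the divisor equation. The integrals above are twisted invariants of $F$ in the sense of \cite{CG}, and can be evaluated by torus localisation.

\begin{rmk}
Several ideas come from earlier work. The cokernel elements attached to a vector field on $M$, and the idea of realising them by deforming $J_-$, are due to Evans \cite{Ev}. The kernel of a rational curve and the shape of \eqref{product} come from the theorem of Buch, Kresch and Tamvakis \cite{BKT} that three-point invariants of orthogonal Grassmannians are classical intersection numbers. Theorem \ref{ring} should be compared with the presentation of $QH^*(F)$ in \cite{KT}. For $n=2$ we use Voisin's proof \cite{Voi} of the Aspinwall--Morrison formula \cite{AM}. The main new steps are a description of the obstruction bundle in every degree, and a compactness argument (Proposition \ref{limit}) that controls it at nodal curves without gluing or virtual techniques. We do not consider higher genus, or the Floer theory of Reznikov Lagrangians.
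\end{rmk}

\subsection{Outline of the paper}
Sections \ref{hom} and \ref{twistor} describe the holomorphic spheres in $F$ and $Z$ and introduce deformations of $J_-$. Section \ref{top} contains the fibre integrals we need, and Section \ref{gw} fixes the definition of the invariants. Section \ref{linear} identifies and orients the obstruction bundle. In Section \ref{obstruction} we show that it computes the invariants, and prove Theorem \ref{big}. Theorem \ref{three} is proved in Section \ref{threepoint}. Theorem \ref{ring} and Corollary \ref{eig} are deduced from it in Section \ref{ringsec}.

\section{The homogeneous space $SO(2n)/U(n)$}\label{hom}

Let $V$ be an oriented Euclidean space of dimension $2n$, and $F$ the space of positively oriented orthogonal complex structures $\psi$ on $V$. A tangent vector at $\psi$ is a skew endomorphism $a$ anticommuting with $\psi$. We give $F$ the complex structure $a\mapsto-\psi a$. In a conformal coordinate $s+it$, a curve $\psi$ in $F$ is then holomorphic if and only if
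\begin{equation}\label{psieq}
\psi_s=\psi\psi_t.
\end{equation}

The map $\psi\mapsto S_\psi=\{x-i\psi x:x\in V\}$ identifies $F$ biholomorphically with one component of the Grassmannian of maximal isotropic subspaces of $V_\CC$. As complex vector spaces,
\[S_\psi\cong(V,\psi),\qquad S_\psi^*\cong V_\CC/S_\psi\cong(V,-\psi).\]
The bundles $S^*$ and $TF=\Lambda^2S^*$ are globally generated. The group $\pi_2(F)=H_2(F)\cong\ZZ$ is generated by the class $A$ of a line, and $c_1(S)(A)=-2$. A curve has degree $d$ if its class is $dA$.

The space $\overline M_{0,k}(F,d)$ is a compact complex orbifold of dimension
\[\tfrac12n(n-1)+2(n-1)d+k-3,\]
and the locus of curves with $r$ nodes is smooth of complex codimension $r$ \cite{FuP}. It is irreducible \cite[Corollary 1]{KP}. In particular the space of holomorphic maps $S^2\to F$ of degree $d$ is connected.

The \emph{kernel} of a genus zero stable map $\psi:C\to F$ of degree $d$ is
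\[K(\psi)=\bigcap_{z\in C}S_{\psi(z)}=H^0(C,\psi^*S).\]
By Riemann--Roch, $\dim K(\psi)\geq n-2d$. Taking real parts identifies $K(\psi)$ with the space of $x\in V$ for which $\psi(z)x$ is independent of $z$. The next lemma is essentially in \cite{BKT}. We include the proof to cover nodal curves.

\begin{lma}\label{unique}
Let $2\leq2d\leq n$. Suppose that $S_1,S_2,S_3\in F$ meet pairwise in the same subspace $K$, of dimension $n-2d$. Then exactly one point of $\overline M_{0,3}(F,d)$ evaluates to $(S_1,S_2,S_3)$. It is an embedding of $S^2$ with kernel $K$, and it depends holomorphically on the triple.
\end{lma}

\begin{proof}
Let $\psi$ be such a map. The chain of components joining any two marked points has kernel contained in $K$, so it has degree $d$. Every nonconstant component therefore lies on all three chains. There is only one such component, and stability forces it to be the whole domain. Put the marked points at $0,1,\infty$.

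We have $K(\psi)=K$. The bundle $\psi^*S/K$ has rank $2d$, degree $-2d$ and no sections, so it is $\mO(-1)^{2d}$. Let $K^\circ$ be the annihilator of $K$ under the bilinear form. Then $K^\circ/K=S_1/K\oplus S_3/K$, and $S_2/K$ is the graph of an isomorphism $\gamma:S_1/K\to S_3/K$. The inclusion of $\mO(-1)^{2d}$ in $K^\circ/K$ is linear in $z$, so $S_{\psi(z)}/K$ must be the graph of $z\gamma$. Conversely, these graphs are isotropic and define an embedding of degree $d$.
\end{proof}

\section{Twistor spaces}\label{twistor}

\subsection{Setting}
The Levi-Civita connection splits $TZ$ as $\mV\oplus\mH$. We write a tangent vector at $(p,\psi)$ as $(a,x)$, where $x\in T_pM$ is its projection and $a$ is the covariant derivative of $\psi$ along it. Then
\[J_-(a,x)=(-\psi a,\psi x).\]
Each fibre $F_p$ is a complex submanifold isomorphic to $F$, and $\mH$ restricts to $S$ on it. Since $\mV\cong\Lambda^2\mH^*$, we have $c_1(Z)=-(n-2)c_1$.

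If $M$ is admissible then it is aspherical, so $\pi_2(Z)=\ZZ A$. Moreover $\omega_{\rez}(A)>0$ and $c_1(Z)(A)=2(n-2)$. So $Z$ is semipositive, and it is monotone on spheres when $n\geq3$. The only property of $\omega_{\rez}$ we use is that it is a symplectic form taming $J_-$.

\subsection{Deformations of $J_-$}
By a \emph{perturbation} we mean a smooth bundle map $B:\mV\to\mH$ with $B(\psi a)=\psi B(a)$. It defines an almost complex structure
\[J_B(a,x)=(-\psi a,\psi x+Ba).\]
For admissible $M$, the structure $J_{\eps B}$ is tame when $\eps$ is small. A map $u=(f,\psi)$, where $f=\tau\circ u$, is $J_B$-holomorphic if and only if
\begin{equation}\label{CR}
\nabla_s\psi=\psi\nabla_t\psi,\qquad f_s+\psi f_t+B(\nabla_t\psi)=0.
\end{equation}
A vector field $v$ on $M$ gives the perturbation $B_v(a)=av$. We write $J_v$ for $J_{B_v}$.

\subsection{Classification of holomorphic spheres}

\begin{lma}\label{convex}
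Let $R$ be a vector field on an oriented Riemannian $2n$-manifold, not necessarily complete, such that $H=\nabla R$ is symmetric and $H\geq\id$. Let $\lambda\geq0$ satisfy $\lambda\|H\|^2<2$ everywhere. If $(f,\psi)$ is a $J_{\lambda R}$-holomorphic sphere in the twistor space, then $f$ is constant. If $\lambda>0$, then $\psi R$ is constant as well.
\end{lma}

\begin{proof}
Consider the 1-form $\theta(a,x)=\langle\psi R,x\rangle$. Since $\nabla$ is torsion free,
\[d\theta\big((a,x),(a',x')\big)=\langle aR,x'\rangle-\langle a'R,x\rangle+\langle\psi Hx,x'\rangle-\langle\psi Hx',x\rangle.\]
Take $w=(a,x)$ and $b=aR$, so that $J_{\lambda R}w=(-\psi a,\psi x+\lambda b)$. Then
\begin{align*}
d\theta(w,J_{\lambda R}w)&=\lambda|b|^2+\langle Hx,x\rangle+\langle H\psi x,\psi x\rangle+\lambda\langle\psi Hx+H\psi x,b\rangle\\
&\geq\lambda|b|^2+2|x|^2-2\lambda\|H\|\,|x|\,|b|.
\end{align*}
This is positive definite in $x$ if $\lambda=0$, and in $(x,b)$ if $\lambda>0$. The integral of $d\theta$ over the sphere is zero, and the lemma follows.
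\end{proof}

\begin{cor}[{compare \cite[Lemma 37]{FP2}}]\label{vertical}
If $M$ is admissible, every $J_-$-holomorphic sphere lies in a fibre.
\end{cor}

\begin{proof}
Lift to the universal cover of $M$. Apply Lemma \ref{convex} with $\lambda=0$ and $R=\nabla\frac12\mathrm{dist}(p,\cdot)^2$. The inequality $H\geq\id$ is the Hessian comparison theorem.
\end{proof}

From now on $M$ is admissible. By Corollary \ref{vertical}, the space $\Mbar_{d,k}$ of $k$-pointed genus zero $J_-$-holomorphic stable maps in the class $dA$ is the bundle over $M$ with fibre $\overline M_{0,k}(F,d)$ associated to the frame bundle. We write its points as $u=(p,\psi)$.

The fibres of $Y_d$, $Z_d$ and $X_d$ over $M$ are also complex manifolds, parametrising an isotropic $(n-2d)$-plane $K=S_\kappa$ together with zero, one or three elements of $F$ containing it. We orient all these bundles by the orientation of $M$ and the complex orientation of the fibres.

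\section{Topological computations}\label{top}

\subsection{The twistor space}
The bundle $\tau$ is pulled back from $BU(n)\to BSO(2n)$. Rationally, the cohomology of $BU(n)$ is a free module of rank $2^{n-1}$ over that of $BSO(2n)$. By the Leray--Hirsch theorem, $H^*(Z;\QQ)$ is free of the same rank over $H^*(M;\QQ)$, and
\begin{equation}\label{classical}
H^*(Z;\QQ)=\frac{H^*(M;\QQ)[c_1,\ldots,c_n]}{\big(c_n=e,\quad P_r(c)=p_r\ \text{ for }1\leq r\leq n-1\big)}.
\end{equation}

\subsection{The space of twistor lines}
Let $n\geq3$, and write $a\circ b$ for the coefficient of $q$ on the right-hand side of \eqref{product}.

\begin{lma}\label{integrals}
We have $c_{n-2}\circ c_{n-2}=4$. For $1\leq r\leq n-1$,
\[\sum_{j\in\ZZ}(-1)^jc_{r-j}\circ c_{r+j}=4\delta_{r,n-2}.\]
\end{lma}

\begin{proof}
Over $Z_1$ we have $\rho^*\mH=K\oplus W_\phi$, where $K=(W^\perp,\kappa)$ and $W_\phi=(W,\phi)$. The Chern classes of $K$ and the class $c_2(W_\phi)=e(W)$ are pulled back from $Y_1$, while $\pi_!c_1(W_\phi)=-2$. Hence $\pi_!\rho^*c_i=-2c_{i-1}(K)$, and
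\[c_i\circ c_j=4\rho_!\big(c_2(W_\phi)\,c_{i-1}(K)\,c_{j-1}(K)\big).\]
The sum in the lemma is therefore $4\rho_!\big(c_2(W_\phi)P_{r-1}(c(K))\big)$.

The map $\rho$ is the Grassmann bundle of $(n-2)$-planes $K\subset\mH$. Its fibre has complex dimension $2(n-2)$, so the sum vanishes for $r<n-2$. For $r=n-1$ the integrand is
\[c_2(W_\phi)c_{n-2}(K)^2=\rho^*c_n\cup c_{n-2}(K).\]
Its pushforward is zero because $n-2<2(n-2)$.

For $r=n-2$ we integrate over a single fibre. There $c_2(W_\phi)$ is dual to the locus where $K$ contains a fixed vector. On this locus $K=K'\oplus\CC$ with $K'\in\mathrm{Gr}(n-3,\CC^{n-1})$. Both $P_{n-3}(c(K))$ and $c_{n-3}(K)^2$ restrict to $c_{n-3}(K')^2$. This class has integral $1$, since exactly one $K'$ lies in two general hyperplanes.
\end{proof}

\section{Definition of Gromov--Witten invariants}\label{gw}

We use the pseudocycle definition of \cite[Chapters 6 and 7]{MS}. Put
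\[m=m_{d,k}=n(n+1)+4(n-2)d+2k-6.\]
Let $n\geq3$ and let $J$ be a generic tame almost complex structure. Evaluation on the space of simple $J$-holomorphic spheres of degree $d$ with $k\geq3$ distinct marked points is an $m$-dimensional pseudocycle in $Z^k$. For $n=2$ we take $k=3$, let $J$ depend generically on the point of $S^2$, and evaluate all holomorphic maps of degree $d$ at $0,1,\infty$.

In both cases the pseudocycle defines a class $\GW_{d,k}\in H_m(Z^k;\ZZ)$, by \cite[Theorem 1.1]{Zin}. This class does not depend on $J$. The coefficient of $q^d$ in $a\star b$ is
\[(\pr_3)_!\big(\pr_1^*a\cup\pr_2^*b\cup\mathrm{PD}(\GW_{d,3})\big).\]
Thus \eqref{product} and \eqref{product2} follow by base change from the formulae for $\GW_{d,3}$ in Theorem \ref{three}.

We will identify $\GW_{d,k}$ by intersecting it with simplices. Put $\ell=\dim Z^k-m$ and take a smooth triangulation of $Z^k$. Suppose that the closure of an $m$-pseudocycle misses the $(\ell-1)$-skeleton, that its limit set misses the $\ell$-skeleton, and that it is transverse to the $\ell$-simplices. Then its intersection numbers with the $\ell$-simplices form an integral cocycle Poincar\'e dual to its class.

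Call a subset of $Z^k$ \emph{small} if it is covered by countably many smooth images of manifolds of dimension less than $m$. A generic triangulation has $\ell$-skeleton disjoint from a given small set.

\section{The linearised theory}\label{linear}

\subsection{The obstruction bundle}
For a stable map $u=(p,\psi)$ of degree $d$ with domain $C$, let $\mE_u$ be the space of continuous maps $\sigma:C\to T_pM$ satisfying
\begin{equation}\label{sigmaeq}
\sigma_s=\psi\sigma_t
\end{equation}
on each component. Under $V_\CC/S_\psi\cong(V,-\psi)$, this is the space $H^0(C,\psi^*S^*)$. Since $S^*$ is globally generated, the corresponding $H^1$ vanishes. So the spaces $\mE_u$ form an orbibundle $\mE$ of complex rank $n+2d$ over $\Mbar_{d,k}$.

We orient $\mE$ by the complex structure $\sigma\mapsto\psi\sigma$, which is \emph{conjugate} to that of $H^0(C,\psi^*S^*)$. The constant maps form a real subbundle $TM\subset\mE$. Define
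\[\Obs=\mE/TM,\]
oriented so that $\mE=TM\oplus\Obs$. It has real rank $4d$, and $\dim\Mbar_{d,k}=m+4d$. Because $C$ is a tree of spheres, $\Obs_u$ is the direct sum of the corresponding spaces for the components of $u$.

\begin{prp}\label{lin}
Let $u=(p,\psi)$ be a $J_-$-holomorphic sphere of degree $d$, and $D_u$ its linearised Cauchy--Riemann operator.
\begin{enumerate}[(i)]
\item $\ker D_u=H^0(\psi^*TF)\oplus T_pM$. This is the tangent space to the space of parametrised $J_-$-holomorphic spheres.
\item Sending $\sigma$ to the horizontal $(0,1)$-form with value $\sigma_t$ on $\partial_s$ gives an isomorphism $\Obs_u\to\coker D_u$.
\item The canonical orientation of $\det D_u$ is the one induced by the orientations of $H^0(\psi^*TF)$, $T_pM$ and $\Obs_u$.
\end{enumerate}
\end{prp}

\begin{proof}
Trivialise $Z$ near $p$ by radial parallel transport, and linearise \eqref{CR} with $B=0$. The connection terms vanish to second order. So $D_u$ is the direct sum of the Dolbeault operator of $\psi^*TF$, which is onto, and the operator
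\[D\xi=\xi_s+\psi\xi_t,\qquad\xi:S^2\to V:=T_pM.\]
Here we record a $(0,1)$-form by its value on $\partial_s$. The operator $D$ is a real Cauchy--Riemann operator on $\psi^*S$, of index $2n-4d$.

Put $D_\lambda\xi=D\xi+\lambda\psi_t\xi$ for $0\leq\lambda\leq1$. Equation \eqref{psieq} gives
\[D_\lambda(\psi\xi)-\psi D_\lambda\xi=2(1-\lambda)\psi\psi_t\xi,\]
so $D_1$ is complex linear. Also $D_\lambda\xi=0$ says that $(\xi,\psi)$ is $J_{\lambda R}$-holomorphic in the twistor space of the flat manifold $V$, where $R(\xi)=\xi$. By Lemma \ref{convex}, $\ker D$ consists of the constants, and $\ker D_\lambda\cong K(\psi)$ for $0<\lambda\leq1$. This proves (i), and shows that $\dim\coker D=4d$.

For $\sigma\in\mE_u$, equation \eqref{sigmaeq} and Stokes' theorem give
\begin{equation}\label{orth}
\int\langle D\xi,\sigma_t\rangle\,ds\,dt=\int\big(\langle\xi_s,\sigma_t\rangle-\langle\xi_t,\sigma_s\rangle\big)\,ds\,dt=0.
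\end{equation}
The form $\sigma_t$ is zero only when $\sigma$ is constant. So $\Obs_u$ injects into $\coker D$, and (ii) follows by comparing dimensions.

The two orientations in (iii) vary continuously with $\psi$. Whether they agree is unaffected by adding a constant complex structure on $\RR^{2r}$ to $\psi$, so we may assume $n\geq2d$. The space of maps of degree $d$ is connected, so we may take $\psi$ to be as in Lemma \ref{unique}. After removing its constant summand, we have $n=2d$ and $K(\psi)=0$.

Now $D_\lambda$ has index zero and is invertible for $0<\lambda\leq1$. The canonical orientation is transported from the complex linear operator $D_1$. It is therefore the one for which the crossing map
\[\ker D\to\coker D,\qquad x\mapsto\partial_\lambda D_\lambda x=(\psi x)_t,\]
preserves orientation. In terms of (ii), this is the map $x\mapsto[\psi x]\in\Obs_u$. On the other hand $\mE_u=V\oplus\psi V$ is the complexification of $V$. As $\dim V=4d$ is divisible by four, its complex orientation is the product orientation. So $x\mapsto[\psi x]$ preserves our orientations too.
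\end{proof}

\subsection{Sections of the obstruction bundle}
Give $\Obs$ the inner product $\int_C\langle\sigma_t,\sigma'_t\rangle\,ds\,dt$. A perturbation $B$ defines a section $o_B$ of $\Obs$ by
\[\langle o_B(u),\sigma\rangle=\int_C\langle B\psi_t,\sigma_t\rangle\,ds\,dt.\]
The integrand is the pullback by $(\psi,\sigma)$ of the smooth 2-form $-\frac12\langle\psi B(d\psi)\wedge d\sigma\rangle$, and the integrand of the inner product has a similar form. Thus $o_B$ is continuous on $\Mbar_{d,k}$ and smooth on each stratum. For a smooth domain, $o_B(u)$ is the class in $\coker D_u$ of the extra term in \eqref{CR}.

For a vector field $v$ we have $B_v\psi_t=(\psi v)_t$, and $\psi v$ solves \eqref{sigmaeq}. Writing $o_v$ for $o_{B_v}$, we obtain
\begin{equation}\label{ov}
o_v(u)=[\psi\,v(p)].
\end{equation}
So $o_v(u)=0$ if and only if $\psi(z)v(p)$ is independent of $z$.

\section{The obstruction method}\label{obstruction}

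\subsection{Limits of perturbed curves}

\begin{prp}\label{limit}
Let $n\geq2$, let $B$ be a perturbation, and let $\eps_\nu>0$ tend to zero. If genus zero $J_{\eps_\nu B}$-holomorphic stable maps $u_\nu$ Gromov converge to $u$, then $o_B(u)=0$.
\end{prp}

\begin{proof}
The conclusion can be checked on each component of $u$. We may therefore treat the components of $u_\nu$ separately, and assume that $u_\nu=(f_\nu,\psi_\nu)$ has domain $S^2$. We pass to subsequences without comment.

By Corollary \ref{vertical}, $f_\nu$ converges uniformly to a point $p$. Work in normal coordinates at $p$, and set
\[\mu_\nu=\eps_\nu+\|df_\nu\|_{L^2},\qquad\xi_\nu=f_\nu/\mu_\nu,\qquad\lambda_\nu=\eps_\nu/\mu_\nu\to\lambda\in[0,1].\]
Then $\|d\xi_\nu\|_{L^2}=1-\lambda_\nu$, and \eqref{CR} becomes
\begin{equation}\label{scaled}
\partial_s\xi_\nu+\psi_\nu\partial_t\xi_\nu=-\lambda_\nu B(\nabla_t\psi_\nu).
\end{equation}
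The norms $\|\nabla\psi_\nu\|_{L^2}$ are bounded in terms of the energy.

Let $(p,\psi^\alpha)$ be a component of $u$. After reparametrisation, $u_\nu$ converges to it smoothly on compact sets away from its nodal points. Subtract constants from $\xi_\nu$. The Poincar\'e inequality and elliptic estimates for the linear equation \eqref{scaled} show that $\xi_\nu$ converges in the same sense, to a map $\xi^\alpha$ with
\[d\xi^\alpha\in L^2,\qquad D\xi^\alpha=-\lambda B\psi^\alpha_t.\]
Points have zero capacity, so $\xi^\alpha\in W^{1,2}(S^2)$ and the equation holds on all of $S^2$. If $\lambda>0$, then \eqref{orth} shows that $o_B$ vanishes on every component, as required.

Suppose that $\lambda=0$. Then every $\xi^\alpha$ is constant, by Proposition \ref{lin}(i). Remove a small disc about each nodal point of each component. This divides the domain of $u_\nu$ into thick parts, on which $d\xi_\nu\to0$ uniformly in the coordinates of the corresponding components, and annuli $T_\nu$, one for each node. If the discs are small and $\nu$ is large, $u_\nu(T_\nu)$ lies in an arbitrarily small ball about the image $(p,\psi_0)$ of the node \cite[Section 4.7]{MS}. We may thus assume that $\|\psi_\nu-\psi_0\|\leq\frac12$ on $T_\nu$.

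For any map $\xi$ into $T_pM$ we have
\[|d\xi|^2=|\xi_s+\psi_0\xi_t|^2+2\langle\psi_0\xi_s,\xi_t\rangle.\]
Apply this to $\xi_\nu$ and integrate over $T_\nu$. By Stokes' theorem, the last term gives the integrals of $\langle\psi_0\xi_\nu,d\xi_\nu\rangle$ around the two boundary circles. Each of these is unchanged by adding a constant to $\xi_\nu$, so each tends to zero. By \eqref{scaled},
\[\|\partial_s\xi_\nu+\psi_0\partial_t\xi_\nu\|_{L^2(T_\nu)}\leq\tfrac12\|d\xi_\nu\|_{L^2(T_\nu)}+O(\lambda_\nu).\]
It follows that $\|d\xi_\nu\|_{L^2(T_\nu)}\to0$. Hence $\|d\xi_\nu\|_{L^2(S^2)}\to0$, which contradicts $\|d\xi_\nu\|_{L^2}=1-\lambda_\nu\to1$.
\end{proof}

\subsection{Counting the zeros}

\begin{prp}\label{count}
Let $n,k\geq3$ and let $B$ be a perturbation. Let $\mU\subset\Mbar_{d,k}$ be an open set of simple maps with smooth domain, on which $o_B$ is transverse to zero. Put $N=\mU\cap o_B^{-1}(0)$, oriented by means of $\Obs$, and suppose that $\ev\big(o_B^{-1}(0)\setminus N\big)$ is small. Then, for a generic triangulation of $Z^k$, the intersection numbers of $\ev|_N$ with the $\ell$-simplices form a cocycle Poincar\'e dual to $\GW_{d,k}$.
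\end{prp}

\begin{proof}
Choose the triangulation transverse to $\ev|_N$, with $\ell$-skeleton missing the small set. The zeros of $o_B$ that evaluate into the $\ell$-skeleton then form a compact discrete subset $\{u_1,\ldots,u_r\}$ of $N$. Each $u_i$ evaluates to an interior point of an $\ell$-simplex $\Delta_i$.

Near $u_i$ we use the finite-dimensional reduction underlying \cite[Proposition 7.2.3]{MS}. Fix the first three marked points at $0,1,\infty$. By the implicit function theorem, we can solve $\dbar_{J_{\eps B}}u=0$ modulo a complement to the image of $D_{u_i}$. By Proposition \ref{lin}(i), the solutions form a family, smooth in $\eps$, which at $\eps=0$ is a neighbourhood of $u_i$ in $\mU$. What remains is an equation $\Phi_\eps=0$ on this neighbourhood, with values in the complement. We identify the complement with the nearby cokernels. Then
\[\Phi_0=0,\qquad\partial_\eps\Phi_\eps|_{\eps=0}=o_B,\]
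so $\Phi_\eps/\eps\to o_B$ in $C^1$.

Hence, for small $\eps>0$, exactly one marked $J_{\eps B}$-holomorphic sphere near $u_i$ evaluates into $\Delta_i$. It is simple and regular, and the intersection is transverse. By Proposition \ref{lin}(iii), its sign is the sign of the intersection of $\ev|_N$ with $\Delta_i$ at $u_i$.

For small $\eps>0$, no other $J_{\eps B}$-holomorphic stable map of degree $d$ evaluates into the $\ell$-skeleton. Otherwise a sequence of them would have a Gromov limit as $\eps\to0$. By Proposition \ref{limit} this limit would be some $u_i$. As $u_i$ has smooth domain, the convergence would be smooth, contradicting the local uniqueness just proved.

Fix such an $\eps$. By regularity and Gromov compactness, the same description holds for every generic $J$ close enough to $J_{\eps B}$. The pseudocycle of $J$ therefore has the stated intersection numbers.
\end{proof}

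\subsection{Proof of Theorem \ref{big}}
We first show that
\begin{equation}\label{euler}
\GW_{d,k}=\ev_*\big(e(\Obs)\cap[\Mbar_{d,k}]\big)\quad\text{in }H_m(Z^k;\QQ).
\end{equation}

If $u$ is a simple stable map, the linear map $B\mapsto o_B(u)\in\Obs_u$ is onto. Indeed, let $\sigma$ represent a nonzero element of $\Obs_u$. It is real analytic on each component, so $\sigma_t\neq0$ on a dense open subset of some nonconstant component. Choose a point $z$ of this subset at which $u$ is immersive and $u^{-1}(u(z))=\{z\}$. Take $B$ with $B\psi_t=\sigma_t$ at $z$, and cut it off near $u(z)$. Then $\langle o_B(u),\sigma\rangle>0$.

By Sard's theorem, we can therefore choose $B$ so that $o_B$ is transverse to zero on every stratum of simple stable maps of degree $d'\leq d$. Its zero set in a stratum with $r$ nodes has dimension $m_{d',k}-2r$.

A nonsimple stable map $u$ has an underlying simple stable map $u'$, of degree $d'<d$, with the same evaluation \cite[Proposition 6.1.2]{MS}. Each nonconstant component of $u'$ is covered by a component of $u$. Pulling $\sigma$ back along this covering multiplies $\langle o_B,\sigma\rangle$ by the degree of the covering. So $o_B(u)=0$ implies $o_B(u')=0$. Since $n\geq3$, we have $m_{d',k}\leq m-4$. Thus Proposition \ref{count} applies, with $\mU$ the set of all simple maps with smooth domain.

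The points $u_1,\ldots,u_r$ in its proof have no automorphisms. Approximate $o_B$ by a transverse multisection that agrees with $o_B$ near these points and has no other zeros over the $\ell$-skeleton. Its zero set represents $e(\Obs)\cap[\Mbar_{d,k}]$ and has the same intersection numbers with the $\ell$-simplices as $N$. This proves \eqref{euler}.

The bundles $\mE$ and $\Obs$ come from $SO(2n)$-equivariant bundles over $\overline M_{0,k}(F,d)$. In equivariant cohomology,
\[e\cdot e(\Obs)=e(\mE)=(-1)^{n+2d}c_{n+2d}\big(H^0(C,\psi^*S^*)\big).\]
The ring $H^*(BSO(2n);\QQ)$ is an integral domain. So $I_d(\gamma)$ exists, is unique, and equals the equivariant integral of $e(\Obs)\prod_i\ev_i^*\gamma_i(S)$. All the maps $\tau\circ\ev_i$ equal the projection $\Mbar_{d,k}\to M$. The theorem now follows from \eqref{euler} by integrating over the fibres of this projection.\qed

\section{Three-point invariants}\label{threepoint}

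We prove Theorem \ref{three}, using the sections $o_v$ of \eqref{ov}.

\subsection{The monotone case}
Let $n\geq3$ and $k=3$. Choose a vector field $v$ with nondegenerate zeros. If $2d\leq n$, we also require that its orthogonal projection $v^W$ be a transverse section of $W\to Y_d$. A generic $v$ has both properties.

Suppose that $o_v(u)=0$ and $v(p)\neq0$. Then $\ev(u)$ lies in
\[E=\{(p,\psi_1,\psi_2,\psi_3):v(p)\neq0,\ \psi_1v=\psi_2v=\psi_3v\}.\]
A point of $E$ is given by $p$, the common vector $\psi_iv$ in a $(2n-2)$-sphere, and three complex structures on a space of dimension $2n-2$. So
\[\dim E=2n+(2n-2)+3(n-1)(n-2)=3n^2-5n+4<3n^2-3n.\]
If instead $v(p)=0$, then $\ev(u)$ lies in one of finitely many manifolds $F_p^3$, of dimension $3n^2-3n$. Finally,
\[m=3n^2-3n+2(n-2)(2d-n).\]

\emph{The case $2d>n$.} The set $\ev(o_v^{-1}(0))$ is small. Proposition \ref{count} with $\mU=\emptyset$ gives $\GW_{d,3}=0$.

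\emph{The case $2d\leq n$.} Let $\mU\subset\Mbar_{d,3}$ consist of the maps whose three evaluations $S_1,S_2,S_3$ meet pairwise in dimension $n-2d$. Each pairwise intersection contains $K(\psi)$, so this condition is open and forces all three intersections to equal $K(\psi)$. By Lemma \ref{unique}, $\mU$ consists of embedded spheres. It is identified, preserving orientations, with the open set $X_d^\circ\subset X_d$ on which $S_i\cap S_j=K$ for all $i\neq j$. Under this identification $\ev=\rho^3$.

For $u\in\mU$ we have $\psi=\phi\oplus\kappa$ on $W\oplus W^\perp$, where $\kappa$ is constant and $K(\phi)=0$. As in the proof of Proposition \ref{lin}(iii), the map $x\mapsto[\psi x]$ is an orientation-preserving isomorphism $W\to\Obs_u$. By \eqref{ov}, it sends $v^W$ to $o_v$.

Let $\hat N\subset X_d$ be the zero set of $v^W$. It is a closed oriented $m$-manifold representing $e(W)\cap[X_d]$. We have just seen that $o_v$ is transverse on $\mU$, and that
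\[N=\hat N\cap X_d^\circ\]
as oriented manifolds. The fibre of $X_d\to Y_d$ is $(SO(4d)/U(2d))^3$. Since $2d$ is even, two general points of $SO(4d)/U(2d)$ are transverse subspaces. So $\hat N\setminus N$ meets each fibre of $\hat N$ in a proper subvariety, and $\rho^3(\hat N\setminus N)$ is small.

Now let $u\notin\mU$ be a zero of $o_v$. The constant vector $v-i\psi v$ lies in $K(\psi)$. If $2d<n$, or if $v(p)=0$, choose an $(n-2d)$-plane $K\subset K(\psi)$ containing this vector. Then $v\in W^\perp$, so $(K,S_1,S_2,S_3)$ is a point of $\hat N\setminus N$ mapping to $\ev(u)$. In the remaining case $2d=n$ and $\ev(u)\in E$, and here $\dim E<m$.

Thus $\ev(o_v^{-1}(0)\setminus N)$ is small. By Proposition \ref{count}, for a generic triangulation $\GW_{d,3}$ and $\rho^3_*[\hat N]$ are dual to the same integral cocycle. This proves Theorem \ref{three} for $n\geq3$.

\subsection{The Calabi--Yau case}
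Let $n=2$, so that $F=\CC\mathbb P^1$ and $S=\mO(-1)^2$. We use the following theorem \cite{AM,Voi}. For a rational curve $F$ with normal bundle $\mO(-1)^2$ in a complex threefold, the degree $d$ covers of $F$ contribute $[F\times F\times F]$ to the three-point invariant. The contribution is defined by a small generic perturbation near $F$. Voisin uses an inhomogeneous term for this. A domain-dependent $J$ gives the same answer, as both are small deformations of the product almost complex structure in the space of graphs.

A closed oriented 4-manifold of nonpositive curvature has $\chi(M)\geq0$, by a theorem of Milnor published in \cite{Chern}. By Hopf's theorem there is then a vector field $v$ with exactly $\chi(M)$ zeros, which near each zero $p$ equals $R=\nabla\frac12\mathrm{dist}(p,\cdot)^2$. Choose disjoint geodesic balls about the zeros on which
\[v=R,\qquad\id\leq\nabla R<\sqrt2\,\id.\]

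In dimension four, $\psi$ is determined by $\psi x$ for any $x\neq0$. So a nonconstant zero of $o_v$ lies over a zero of $v$. Fix $d$. By Proposition \ref{limit} and Gromov compactness, we can fix $0<\eps\leq1$ so that $J_{\eps v}$ is tame and every nonconstant $J_{\eps v}$-holomorphic sphere of degree at most $d$ lies over one of the balls. By Lemma \ref{convex}, such a sphere lies in the fibre $F_p$ over the centre of that ball.

For a generic domain-dependent $J$ close to $J_{\eps v}$, every curve of degree $d$ is therefore close to one of these fibres. So $\GW_{d,3}$ is a sum of $\chi(M)$ local contributions, each a multiple of $[F_p^3]$.

To compute one of them, use normal coordinates $\xi$ on the ball and replace the metric coefficients $g_{ij}(\xi)$ by $g_{ij}(r\xi)$, for $0\leq r\leq1$. Radial parallel transport identifies all the resulting twistor spaces with the product of the ball and $F$. For each $r$ the radial field is $R=\xi$, and it satisfies the same bounds on $\nabla R$. Consider the almost complex structures $J_{\lambda R}$ for
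\[(r,\lambda)\in[0,1]\times[\eps,1].\]
They all agree with $J_-$ at the points of $F_p$, so they are all tame on a fixed closed tubular neighbourhood of $F_p$. By Lemma \ref{convex}, their nonconstant spheres all lie in $F_p$.

By Gromov compactness, the degree $d$ curves in this neighbourhood for a small generic domain-dependent perturbation of the family stay away from its boundary. The usual cobordism argument then shows that the local contribution is independent of $(r,\lambda)$.

At $(r,\lambda)=(0,1)$, consider the map $(\xi,\psi)\mapsto\xi-i\psi\xi\in S_\psi\subset V_\CC$. Its derivative sends $(a,x)$ to $x-i\psi x-ia\xi$, and sends $J_R(a,x)=(-\psi a,\psi x+a\xi)$ to $i$ times this. It therefore identifies our neighbourhood biholomorphically with a neighbourhood of the zero section in $\mO(-1)^2$. So each local contribution is $[F_p^3]$, and $\GW_{d,3}=\chi(M)[F\times F\times F]$.\qed

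\section{The quantum cohomology ring}\label{ringsec}

\subsection{Proof of Theorem \ref{ring}}
The fibres of $\pi$ and $\tau$ have positive dimension. So \eqref{product} and \eqref{product2} give $\tau^*y\star a=\tau^*y\cup a$ for all $y\in H^*(M)$. Hence $QH^*(Z;\Lambda)$ is an algebra over $H^*(M;\Lambda)$, and $c_n=e$ holds in it.

Let $n\geq3$, so that $q$ has degree $4(n-2)$. Evaluate $P_r(c)$ using the quantum product. Its constant term is $p_r$, by \eqref{classical}, and its coefficient of $q$ is $4\delta_{r,n-2}$, by Lemma \ref{integrals}. There are no higher terms. For $n=3$ this is part of Theorem \ref{three}. For $n\geq4$ it follows from
\[\deg P_r\leq4(n-1)<8(n-2)=\deg q^2.\]

We obtain a graded homomorphism from the algebra in Theorem \ref{ring} to $QH^*(Z;\Lambda)$. By \eqref{classical}, it is an isomorphism modulo $q$. We conclude as in \cite{ST}. The homomorphism is onto, by induction on degree. Its target has no $q$-torsion, so its kernel $\mathcal K$ satisfies $\mathcal K=q\mathcal K$. The grading then forces $\mathcal K=0$.

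By Lemma \ref{integrals}, the degree one invariant with insertions $c_{n-2}$, $c_{n-2}$ and a point equals $4$. So $Z$ is uniruled.

For $n=2$, the classes $1$ and $c_1$ form a basis over $H^*(M;\Lambda)$. We have $\tau_!c_1=-2$ and $c_1\cup c_1=p_1+2e$. So \eqref{product2} gives
\[c_1\star c_1=p_1+2e+\frac{4q}{1-q}\,e=p_1+2e\,\frac{1+q}{1-q}.\]
This completes the proof.\qed

\subsection{Proof of Corollary \ref{eig}}
Put $c(x)=x^n+c_1x^{n-1}+\cdots+c_n$. Suppose first that the rational Pontryagin classes vanish. Since $e^2=0$, the relations of Theorem \ref{ring} say that
\[c_n=e,\qquad(-1)^nc(x)c(-x)=x^4\big(x^{2n-4}+(-1)^n4q\big).\]
For each $I$, put
\[\zeta_I=\prod_{\zeta\in I}(-\zeta),\qquad\mA_I=H^*(M;\CC)[h]/(h^2=2e/\zeta_I).\]
The substitution
\[c(x)\mapsto\big(x^2+hx+e/\zeta_I\big)\prod_{\zeta\in I}(x-\zeta)\]
respects the relations. So it defines a homomorphism from the quantum cohomology to $\mA_I$. This sends $c_1(Z)=-(n-2)c_1$ to $\lambda_I-(n-2)h$, and in particular it is onto.

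The algebras $\mA_I$ are local, and the images of $c(x)$ over their residue fields are distinct. By the Chinese remainder theorem, the homomorphism to $\prod_I\mA_I$ is onto. Both sides have dimension $2^{n-1}\beta$, so it is an isomorphism. Rescaling $h$ turns the relation in $\mA_I$ into $h^2=e$.

If $M$ is hyperbolic, then $e\neq0$ by the Gauss--Bonnet theorem. Multiplication by $h$ then has one Jordan chain $1,h,e,eh$. It also has a chain $y,yh$ for each element $y$ of a homogeneous basis of $\bigoplus_{0<i<2n}H^i(M;\CC)$. This gives the stated Jordan form.

For general admissible $M$, the same calculation identifies the quotient of the quantum cohomology by the ideal generated by $H^{>0}(M;\CC)$ with $\prod_I\CC[h]/(h^2)$. The quantum cohomology is free over $H^*(M;\CC)$. Filtering $H^*(M;\CC)$ by degree shows that the characteristic polynomial of $c_1(Z)$ is the $\beta$-th power of its characteristic polynomial on this quotient. The latter is $\prod_I(\lambda-\lambda_I)^2$.\qed

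\end{document}
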